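\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\qqq}{{\bf q}}
\newcommand{\modmu}{{\rm mod}_\mu}

\DeclareMathOperator{\lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{remarks}[lemma]{Remarks}
\newtheorem{example}[lemma]{Example}
\newtheorem{examples}[lemma]{Examples}

\numberwithin{equation}{section}

\begin{document}

\title[Simple F-manifolds and Belyi functions]
{Simple F-manifolds, Belyi functions and generating families}
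\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simple F-manifolds whose tangent spaces are Frobenius algebras come from
Coxeter groups. Here the condition on the tangent spaces is dropped.
Every simple germ is polynomial and defined over a number field.
In dimension 3 the simple germs are classified by Belyi functions.
In each dimension $\geq 3$ the absolute Galois group acts faithfully on them.
Three questions of Hertling are answered: the modality of F-manifolds is
upper semicontinuous, the nonsplitting theorem fails for them, and a massive
F-manifold need not have a generating family.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

An F-manifold \cite{HM} is a complex manifold $M$ whose tangent bundle carries
a commutative and associative multiplication $\circ$ with a unit field $e$
such that
\begin{equation}
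\lie_{X\circ Y}(\circ)=X\circ\lie_Y(\circ)+Y\circ\lie_X(\circ).
\end{equation}
It is {\it massive} if the multiplication is generically semisimple.
The model is the base of a semiuniversal unfolding of an isolated hypersurface
singularity. Hertling \cite{He1}\cite{He2} carried a large part of singularity
theory over to massive F-manifolds, including the modality and the notion of a
{\it simple} germ. Building on work of Givental \cite{Gi}, he showed that a
simple germ $(M,p)$ is the orbit space of a finite Coxeter group if $T_pM$ is a
Frobenius algebra. This was the main step in his proof of Dubrovin's conjecture.

Without the condition on $T_pM$ there are further simple germs: Givental's two
series related to open swallowtails, a series in \cite{He1}(Proposition 20.6),
and the orbit spaces of well-generated complex reflection groups
\cite{Be}\cite{KMS}. Already in dimension 3, the massive germs whose tangent
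space is not a Frobenius algebra form one of the two cases left open by
Basalaev and Hertling \cite{BaH}.

This paper treats simple germs with arbitrary tangent space, and the questions
in \cite{He1} on how far the analogy with singularities goes.

\medskip
A simple germ of dimension $n$ is determined by a subgroup of finite index in
the braid group $Br(n)$. It has coordinates in which the multiplication is
weighted homogeneous and polynomial, with algebraic coefficients (Theorem 3.3).

In dimension 3 this leads to a complete classification (Theorem 4.2).
The subgroups which occur are those which are generated by powers of half twists
and contain no half twist. They correspond to certain Belyi functions on $\P^1$
with at most two marked points. For example, every triangulation of the sphere
without vertices of valence 1 gives a simple F-manifold, and it can be recovered
from this F-manifold. The Coxeter groups $A_3$, $B_3$, $H_3$ belong to three
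Belyi functions of degrees 4, 9, 10. In each dimension $\geq 3$ the group
$\Gal(\Qbar/\Q)$ acts faithfully on the irreducible simple germs (Theorem 5.1).

The passage from finite map germs of smooth surfaces to Belyi functions, and
their algebraicity, are due to Kulikov \cite{Ku}, for branch curves of type ADE.
What is added here is the identification with F-manifolds and the exact list of
data for them.

For Coxeter groups \cite{De} and well-generated complex reflection groups
\cite{Be} the complement of the discriminant is a $K(\pi,1)$ space. We will see
that this holds for the F-manifold of every simplicial triangulation of the
sphere, but not for all simple F-manifolds (Theorem 6.2).

\medskip
In \cite{He1}(chapter 15) it is asked whether every massive F-manifold has a
{\it generating family}. This is a family of functions with isolated critical
points, of arbitrary type and number, whose critical values are the canonical
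coordinates. All Coxeter groups have one. The answer is no. If a Lagrange germ
has a generating family, then its tangent cone contains a linear Lagrange
subspace. If moreover the germ is normal and its regular part is simply
connected, then it is smooth (Theorem 7.4). This excludes a simple germ of
dimension 3 and a germ of dimension 6 whose tangent spaces are Frobenius
algebras (Theorem 7.6).

Gabrielov \cite{Ga} derived the upper semicontinuity of the modality of
singularities from the nonsplitting theorem of Gabrielov, Lazzeri and L\^e.
Both statements are left open for F-manifolds in \cite{He1}(Remark 14.5).
The semicontinuity holds for all F-manifolds, massive or not (Theorem 2.2).
The nonsplitting theorem fails in dimension 4 (Example 2.3).

\medskip
The results fall short of a classification in all dimensions. For $n\geq 4$,
Theorem 3.3 only reduces it to the question which coverings are smooth, and the
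criterion from dimension 3 is no longer sufficient (Remark 4.4).

Chapter 1 collects what is needed from \cite{He1}. Chapter 2 is on the modality.
The chapters 3 -- 6 treat simple F-manifolds, and chapter 7 treats generating
families.

\section{Facts on F-manifolds}

The numbers quoted in this chapter refer to \cite{He1}.
Let $(M,\circ,e)$ be an F-manifold of dimension $n$. The algebra $T_pM$ is a
direct sum of $l(p)$ local algebras. The germ $(M,p)$ is {\it irreducible} if
$l(p)=1$. The decomposition of $T_pM$ extends holomorphically to a neighborhood
of $p$ (Corollary 2.2), so the decompositions at nearby points refine it.
The sets
$$Z_k:=\{q\in M\ |\ l(q)\leq k\}$$
are analytic (Proposition 2.3). The {\it $\mu$-constant stratum} and the
{\it modality} are
\begin{equation}
(S_\mu,p):=(Z_{l(p)},p),\qquad \modmu(M,p):=\dim(S_\mu,p)-l(p).
\end{equation}
A massive germ is {\it simple} if the modality vanishes at all points of a
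representative.

The {\it analytic spectrum} $L\subset T^{*}M$ consists of the characters of the
algebras $T_qM$. We identify $\C^n$ with the space of monic polynomials of
degree $n$ and denote by $\DD^{(n)}\subset\C^n$ the set of those with a multiple
root.

\begin{theorem} {\rm (Hertling)} Let $(M,p)$ be a germ of a massive F-manifold.

a) {\rm (6.2, 6.3)} $L$ is a reduced Lagrange variety, finite and flat of degree
$n$ over $M$. There is a unique continuous function on $L$ which vanishes above
$p$ and whose differential on $L_{reg}$ is the canonical 1--form. Near a
semisimple point its values $u_1,...,u_n$ are coordinates with
$\partial_{u_i}\circ\partial_{u_j}=\delta_{ij}\partial_{u_i}$, and $L$ is the
union of the graphs of the $du_i$.

b) {\rm (10.2, 14.4)} The Lyashko-Looijenga map
$$\Lambda:(M,p)\to(\C^n,0),\qquad q\mapsto\prod_{i=1}^n(z-u_i(q)),$$
is holomorphic, and locally biholomorphic outside of
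$\BB:=\Lambda^{-1}(\DD^{(n)})$. It satisfies
\begin{equation}
\sup(\modmu(M,q)\ |\ q\mbox{ near }p)=\dim(\Lambda^{-1}(0),p).
\end{equation}
In particular, $(M,p)$ is simple iff $\Lambda$ is finite.

c) {\rm (18.3)} $(M,p)$ is simple and $T_pM$ is a Frobenius algebra iff $(M,p)$
is the germ at 0 of the orbit space of a finite Coxeter group.
\end{theorem}

The {\it discriminant} is $\DD:=\{u_1\cdots u_n=0\}\subset M$. If the Euler field
$E=\sum u_i\partial_{u_i}$ is holomorphic on $M$, then $\DD$ is a free divisor
(Theorem 13.1).

\begin{theorem} {\rm (Hertling, 9.4 c))}
Let $(L',0)\subset T^{*}\C^{n-1}$ be a Lagrange germ which is finite and flat
over the base. Let $t_i$ be the coordinates on the base and $y_i$ those on the
fibers. Suppose that $1,y_1,...,y_{n-1}$ is a basis of $\OO_{L',0}/(t)$.

Then there is an irreducible germ of a massive F-manifold with analytic spectrum
isomorphic to $\C\times L'$ and with tangent algebra $\OO_{L',0}/(t)$.
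\end{theorem}

\section{Modality}

In this chapter $M$ is any F-manifold. The case $W=M$ of the next lemma is the
fact that the caustic is a hypersurface (\cite{He1}(Proposition 2.4),
\cite{He2}(Proposition 2.6)). On a singular $W$ the idempotents can have
monodromy, so we extend a symmetric expression in them.

\begin{lemma}
Let $(W,p)\subset(M,p)$ be an irreducible analytic germ and $k$ the generic value
of $l$ on $W$. If $k>l(p)$ then $\dim(W\cap Z_{k-1},p)=\dim W-1$.
\end{lemma}

{\bf Proof:}
Let $\widetilde W$ be the normalization of a small representative, $Q$ the
pullback of $TM$ to $\widetilde W$, and $U\subset\widetilde W$ the preimage of
$W-Z_{k-1}$. The set $U$ is connected. On it the primitive idempotents
$\varepsilon_1,...,\varepsilon_k$ of $Q$ are locally holomorphic, and the
dimensions $n_1,...,n_k$ of the local factors are constant up to order. So
$$\Theta:=\sum_{i=1}^k\varepsilon_i\otimes\varepsilon_i$$
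is a holomorphic section of the bundle of algebras $Q\otimes Q$ on $U$.
It is idempotent, the multiplication $Q\otimes Q\to Q$ maps it to $e$, and the
trace of the multiplication by $\Theta$ is $\sum n_i^2$.

Suppose that $\widetilde W-U$ has codimension $\geq 2$. Then $\Theta$ extends to
$\widetilde W$ and keeps these three properties. Let $e_j$ be the primitive
idempotents of $T_pM$ and $m_j$ the dimensions of its local factors.
The primitive idempotents of $T_pM\otimes T_pM$ are the $e_j\otimes e_{j'}$.
The value of $\Theta$ above $p$ is a sum of some of them. All $e_j\otimes e_j$
occur, because the sum is mapped to $e$. Hence $\sum n_i^2\geq\sum m_j^2$.
This is impossible, as the partition $(n_i)$ is a proper refinement of $(m_j)$.
\hfill $\qed$

\begin{theorem}
Let $(M,p)$ be a germ of an F-manifold. Then
$$\modmu(M,q)\leq\modmu(M,p)\qquad\mbox{for all $q$ near $p$.}$$
If $(M,p)$ is massive, then $\modmu(M,p)=\dim(\Lambda^{-1}(0),p)$, and $(M,p)$
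is simple iff $\modmu(M,p)=0$.
\end{theorem}

{\bf Proof:}
We show $\dim W-k\leq\modmu(M,p)$ for each irreducible germ $(W,p)$ on which $l$
has the generic value $k$, by induction on $k$. If $k=l(p)$ then $W\subset S_\mu$.
If $k>l(p)$ then Lemma 2.1 gives an irreducible germ of dimension $\dim W-1$ with
generic value $\leq k-1$, and the induction hypothesis applies to it.

Therefore $\dim(Z_k,p)-k\leq\modmu(M,p)$ for all $k\geq l(p)$. For $q$ near $p$
and $k=l(q)$ we have $\dim(Z_k,q)\leq\dim(Z_k,p)$. This is the first statement.
The others follow with (1.2).
\hfill $\qed$

\bigskip
For the base of a semiuniversal unfolding, the nonsplitting theorem says
$\Lambda^{-1}(0)\subset S_\mu$. This is (14.11) in \cite{He1}. It is false for
massive F-manifolds.

\begin{example}
On $M=\C^4$ with coordinates $t,x,y,w$ put
$$u_1=t,\qquad u_2=t+xy^2,\qquad u_3=t+y^2w^2,\qquad u_4=t+w^2.$$
The map $X\mapsto(Xu_1,...,Xu_4)$ embeds the tangent sheaf into $\OO_M^4$.
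Its image has the basis $1=(1,1,1,1)$ and
$$a=(0,y^2,0,0),\qquad b=(0,xy,yw^2,0),\qquad c=(0,0,y^2w,w).$$
The image is a subalgebra, because
\begin{align*}
a^2&=y^2a, & b^2&=yw^2b+x(x-w^2)a,\\
ab&=xy\,a, & bc&=yw(yb-xa),\\
ac&=0, & c^2&=wc+(y^2-1)(yb-xa).
\end{align*}
The induced multiplication has the canonical coordinates $u_i$ at generic points.
So $M$ is a massive F-manifold. Its Euler field is
$t\partial_t+x\partial_x+\frac12w\partial_w$, and $l(q)$ is the number of
different covectors $du_i(q)$. Hence $(M,0)$ is irreducible, and
$$S_\mu=\{y=w=0\},\qquad \Lambda^{-1}(0)=\{t=w=xy=0\}.$$
The $y$-axis is contained in $\Lambda^{-1}(0)$, but not in $S_\mu$.
\end{example}

\section{Simple F-manifolds and braid groups}

Let $n\geq 2$ and $Br(n)=\pi_1(\C^n-\DD^{(n)})$. A {\it half twist} is a
conjugate of a standard generator, that is, a meridian of $\DD^{(n)}$.
A subgroup $H\subset Br(n)$ of finite index defines a connected covering of
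$\C^n-\DD^{(n)}$. By the theorem of Grauert and Remmert
\cite{SGA}(XII.5) it is algebraic and extends uniquely to a finite map
$$\Lambda_H:X_H\to\C^n$$
from a normal affine variety $X_H$. The ramification indices of the divisors
above $\DD^{(n)}$ are the numbers $\min(m\geq1\ |\ \sigma^m\in H)$, where
$\sigma$ runs through the half twists.

\begin{lemma}
Let $h\geq 1$ be minimal such that $H$ contains the $h$-th power of the full twist.

The translations of the roots and the $\C^{*}$-action in which $s$ multiplies the
roots by $s^h$ lift to $X_H$. One has $X_H=\C\times Y_H$, where the first
coordinate is the mean of the roots. The coordinate ring of $Y_H$ is generated by
elements of positive degree. There is only one point $0\in X_H$ above
$0\in\C^n$. All these data are defined over $\Qbar$.
\end{lemma}

{\bf Proof:}
Turning the roots once around 0 gives the full twist, which is central. So both
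actions lift to the covering, and $h$ is the smallest exponent for which the
second one does. Finite \'etale coverings of a variety over $\Qbar$ and the
morphisms between them are the same over $\Qbar$ and over $\C$
\cite{SGA}(XIII.4.6). Hence the covering and the actions are defined over $\Qbar$.
They extend to the normalization $X_H$. The translations give the product
decomposition.

The coordinate ring of $Y_H$ is a graded domain, finite over a polynomial ring
whose generators have positive degrees. So it has no elements of negative degree,
and its part of degree 0 is $\C$. This gives the remaining statements.
\hfill $\qed$

\begin{definition}
A subgroup $H\subset Br(n)$ of finite index is {\it admissible} if $X_H$ is smooth
and $H$ contains no half twist.
\end{definition}

\begin{theorem}
a) Let $H$ be admissible. Then $X_H$ has a unique structure of an F-manifold for
which the roots of $\Lambda_H$ are canonical coordinates. The germ $(X_H,0)$ is
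simple, with Lyashko-Looijenga map $\Lambda_H$.

b) $H\mapsto(X_H,0)$ is a bijection from the conjugacy classes of admissible
subgroups of $Br(n)$ to the isomorphism classes of germs of $n$-dimensional simple
F-manifolds.

c) Every germ of a simple F-manifold has coordinates $t_1,...,t_n$ such that
$e=\partial_{t_1}$ and $E=\sum w_it_i\partial_{t_i}$ with $w_i\in\Q_{>0}$, and such
that $\Lambda$ and the structure constants of the multiplication are polynomials
with coefficients in a number field.
\end{theorem}

{\bf Proof:}
a) Outside of $\Lambda_H^{-1}(\DD^{(n)})$ the roots $u_i$ are local coordinates
and define a semisimple F-manifold. Consider a generic point of a divisor above
$\DD^{(n)}$, with $u_1=u_2$ and with ramification index $m$. There are local
coordinates $r,s,u_3,...,u_n$ with
$$u_{1,2}=r\pm\frac2m\,s^{m/2}.$$
The field $\partial_r$ is the unit of the factor spanned by $\partial_r$ and
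$\partial_s$, and
\begin{equation}
\partial_s\circ\partial_s=s^{m-2}\,\partial_r .
\end{equation}
So the multiplication is holomorphic at this point iff $m\geq2$. The germ is then
$I_2(m)\times A_1^{n-2}$. As $H$ contains no half twist, the multiplication
extends outside of a set of codimension 2, and hence to the manifold $X_H$.
It satisfies (0.1) by continuity.

The field $E=\sum u_i\partial_{u_i}$ is $\frac1h$ times the generator of the
$\C^{*}$-action, so it is holomorphic. The eigenvalues of $E\circ$ are the $u_i$.
They give the function on $L$ in Theorem 1.1 a). Therefore $\Lambda=\Lambda_H$.
This map is finite, so the germ is simple.

\smallskip
b) Let $(M,p)$ be simple. Let $V\subset\C^n$ be the set of polynomials whose roots
lie in a small disc around 0. By Theorem 1.1 b) there is a connected
representative $M$ such that $\Lambda:M\to V$ is finite, and a covering above
$V-\DD^{(n)}$. The inclusion $V-\DD^{(n)}\subset\C^n-\DD^{(n)}$ is a homotopy
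equivalence. So the covering belongs to a subgroup $H$, unique up to conjugacy.
By the uniqueness of the normal extension, $(M,p)\cong(X_H,0)$ over $\C^n$.
Thus $X_H$ is smooth at 0, and by the $\C^{*}$-action everywhere.
By (3.1), $H$ contains no half twist.

An isomorphism of germs of F-manifolds commutes with the Lyashko-Looijenga maps,
because of the uniqueness in Theorem 1.1 a). So the conjugacy class of $H$ depends
only on the isomorphism class of $(M,p)$.

\smallskip
c) By Lemma 3.1 the coordinate ring of $Y_H$ over $\Qbar$ is positively graded.
It is regular, so it is a polynomial ring in homogeneous elements $t_2,...,t_n$.
Let $t_1$ be the mean of the roots. Then $\Lambda$ is polynomial over $\Qbar$.
The structure constants are rational expressions in the derivatives of the
algebraic functions $u_i$, and they are symmetric in the $u_i$. So they are
rational functions over $\Qbar$. They are holomorphic, so they are polynomials.
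\hfill $\qed$

\section{Classification in dimension 3}

We write a monic cubic polynomial as
\begin{equation}
(z-t)^3-3A(z-t)+2B,\qquad\mbox{and put }\Delta:=A^3-B^2 .
\end{equation}
Then $\DD^{(3)}=\{\Delta=0\}$. The local degree of a rational function $\beta$ at
$\xi\in\P^1$ is denoted by $\deg_\xi\beta$.

\begin{definition}
A {\it Belyi datum} $(\beta,\rho)$ consists of a nonconstant rational function
$\beta:\P^1\to\P^1$ and a function $\rho:\P^1\to\N=\{1,2,...\}$ with the following
properties.
\begin{list}{}{}
\item[i)] $\rho=1$ outside of two points, and the values at these two points are
coprime (they may be 1).
\item[ii)] The numbers $\nu(\xi):=\rho(\xi)\cdot\deg_\xi\beta$ satisfy
$$\nu=3\mbox{ on }\beta^{-1}(0),\quad \nu=2\mbox{ on }\beta^{-1}(1),\quad
\nu\geq2\mbox{ on }\beta^{-1}(\infty),$$
and $\nu=1$ at all other points.
\end{list}
Two Belyi data are {\it equivalent} if they differ by an automorphism of the
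source $\P^1$.
\end{definition}

A Belyi datum gives a polynomial map as follows. Move the two points to $0$ and
$\infty$. Give the coordinates $x,y$ of $\C^2$ the degrees $a:=\rho(\infty)$ and
$b:=\rho(0)$. The fiber over $\xi$ of
$$\kappa:\C^2-\{0\}\to\P^1,\qquad(x,y)\mapsto x^b/y^a,$$
is one $\C^{*}$-orbit. Its multiplicity as a fiber and the order of its stabilizer
are both $\rho(\xi)$. Write $\beta\circ\kappa=P/R$ with coprime weighted
homogeneous polynomials of the same degree. By ii), $P$ is a cube and $P-R$ is a
square. So there are coprime polynomials $A,B\in\C[x,y]$ of degrees $2h,3h$ for
some $h\in\N$, with
\begin{equation}
\beta\circ\kappa=\frac{A^3}{A^3-B^2}.
\end{equation}
Inserting them in (4.1) gives a finite map $\Lambda:\C^3\to\C^3$ in the variables
$t,x,y$.

\begin{theorem}
There are canonical bijections between the following sets.
\begin{list}{}{}
\item[i)] The isomorphism classes of germs of 3-dimensional simple F-manifolds.
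\item[ii)] The equivalence classes of Belyi data.
\item[iii)] The conjugacy classes of subgroups of finite index in $Br(3)$ which
are generated by powers of half twists and contain no half twist.
\end{list}
The F-manifold of a Belyi datum is $\C^3$, with the map $\Lambda$ above as
Lyashko-Looijenga map. Its weights are $1,\frac ah,\frac bh$, and its discriminant
is
$$\DD=\{t^3-3A(x,y)\,t-2B(x,y)=0\}.$$
The components of $\BB$ correspond to the poles $\xi$ of $\beta$, and the generic
germ along such a component is $I_2(\nu(\xi))\times A_1$.
\end{theorem}

{\bf Proof:}
i)$\iff$ii) Let $a,b$ be any coprime degrees and $(A,B):\C^2\to\C^2$ any finite
map whose entries have degrees $2h,3h$. Define $\rho$ by the orders of the
stabilizers and $\beta$ by (4.2). On the target, the fibers of $A^3/\Delta$ have
multiplicity 3 over 0, multiplicity 2 over 1, and multiplicity 1 otherwise.
Comparing multiplicities in (4.2), one finds that the ramification index of $(A,B)$
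along the orbit $\kappa^{-1}(\xi)$ is $\nu(\xi)/3$, $\nu(\xi)/2$, $\nu(\xi)$ in
these three cases. So $(\beta,\rho)$ is a Belyi datum iff $(A,B)$ is unramified
outside of $\{\Delta=0\}$ and ramified along each component of $\{\Delta=0\}$.
This says that $\Lambda=\Lambda_H$ for an admissible $H$.

If $H$ is admissible, then $Y_H\cong\C^2$, and the degrees of the coordinates are
coprime because $h$ is minimal. So $H$ gives a Belyi datum on the orbit space of
$Y_H-\{0\}$. By the construction before the theorem, every Belyi datum occurs.

It remains to see that the datum determines $\Lambda$. Equation (4.2) determines
$(A,B)$ up to $(A,B)\mapsto(c^2A,c^3B)$, and this change is induced by the
$\C^{*}$-action on $\C^2$. An automorphism of $\P^1$ which preserves $\rho$ lifts
to a graded automorphism of $\C^2$. Indeed, for $a=b=1$ one takes a linear map.
For $a>b=1$ the automorphism is $\kappa\mapsto c\kappa+c'$, and one takes
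$x\mapsto cx+c'y^a$; the case $b>a=1$ is symmetric. For $a,b>1$ it is
$\kappa\mapsto c\kappa$, and one rescales $x$.

Now Theorem 3.3 gives the bijection. The last statements of the theorem follow
from (4.1) and (3.1).

\smallskip
i)$\iff$iii) Let $H\subset Br(3)$ be any subgroup of finite index. The normal
surface $Y_H$ is smooth outside of 0, because of the $\C^{*}$-action.
The group $\pi_1(Y_H-\{0\})$ is the quotient of $H$ by the meridians of the curves
above $\{\Delta=0\}$. So it is the quotient by the subgroup generated by all powers
of half twists which lie in $H$. It is also the fundamental group of the link of
$(Y_H,0)$. By Mumford's theorem \cite{Mu}, a normal surface germ is smooth iff its
link is simply connected. Hence the subgroups in iii) are exactly the admissible
ones.
\hfill $\qed$

\begin{examples}
i) Suppose $\rho=1$ everywhere. Then $T:=\beta^{-1}([1,\infty])$ is the edge graph
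of a triangulation of the sphere, in which loops and multiple edges are allowed.
Its vertices are the poles of $\beta$, and $\nu$ is their valence. Each edge
contains one point of $\beta^{-1}(1)$, and each triangle contains one zero of
$\beta$. By Riemann's existence theorem, every triangulation of the oriented sphere
without vertices of valence 1 comes from a Belyi datum with $\rho=1$, unique up to
equivalence.

The binary form $A$ has one simple zero in each triangle. So there are $2h$
triangles, and the weights are $1,\frac1h,\frac1h$. Two triangles glued along their
boundaries give $A_1^3$.

\smallskip
ii) The degree of $\beta$ is $6h/ab$. For $A_3$, $B_3$, $H_3$ the triple $(a,b,h)$
is $(3,2,4)$, $(2,1,3)$, $(3,1,5)$, and $\beta$ has degree 4, 9, 10.
The reducible germs are the $I_2(m)\times A_1$ with $m\geq 2$. By Theorem 1.1 c),
all other Belyi data give irreducible germs with
$T_0M\cong\C[x,y]/(x^2,xy,y^2)$.
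\end{examples}

\begin{remark}
An admissible subgroup of $Br(n)$ is always generated by powers of half twists,
because $X_H\cong\C^n$ is simply connected. For $n=4$ the conditions in
Theorem 4.2 iii) are not sufficient. Take $d\geq2$ and
$Y=\{x_1^d+...+x_4^d=0\}$, and put $u_i-u_{i+1}=x_i^d$ with indices modulo 4.
Then $Y=Y_H$ for a subgroup $H$ without half twists. The space $Y-\{0\}$ is simply
connected, but $Y$ is singular.
\end{remark}

\section{The Galois action}

The hypersurface $\DD^{(n)}$ is defined over $\Q$. So $\Gal(\Qbar/\Q)$ permutes the
isomorphism classes of the maps $\Lambda_H$. It preserves smoothness and
ramification indices. Hence it acts on the isomorphism classes of germs of simple
F-manifolds, by conjugating the coefficients in Theorem 3.3 c).

\begin{theorem}
For each $n\geq3$ the group $\Gal(\Qbar/\Q)$ acts faithfully on the set of
isomorphism classes of irreducible germs of $n$-dimensional simple F-manifolds.
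\end{theorem}

{\bf Proof:}
Let $\gamma$ be a rational function over $\Qbar$ of degree $\geq2$ whose critical
values lie in $\{0,1,\infty\}$. By a theorem of Lenstra \cite{Sch}, the Galois group
acts faithfully on the classes of such functions modulo automorphisms of the
source. Write $\gamma=P/Q$ with coprime binary forms in $x,y$. On $\C^n$ with
coordinates $t,x,y,z_4,...,z_n$ put
$$u_1=t,\qquad u_2=t+P,\qquad u_3=t+Q,\qquad u_j=t+z_j^2\quad(4\leq j\leq n).$$
(For $n=3$ compare \cite{Ku}(Theorem 2).) The map $u:\C^n\to\C^n$ is finite.
Its Jacobian is a constant multiple of $(P_xQ_y-P_yQ_x)\prod z_j$. It vanishes only
at points where two of the $u_i$ agree. The composition of $u$ with the quotient
map of the symmetric group $S_n$ is therefore unramified outside of $\DD^{(n)}$,
and all its ramification indices above $\DD^{(n)}$ are even. By Theorem 3.3 we
obtain a simple germ $M_\gamma$. It is irreducible, because all $du_i$ agree at 0.

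Call a lift of $\Lambda$ through the quotient map of $S_n$ a {\it numbering}.
The numbered germ determines the class of $\gamma$: it is the function
$(u_2-u_1)/(u_3-u_1)$ on the space of $\C^{*}$-orbits in
$\{u_1=u_4=...=u_n=0\}-\{0\}$. The isomorphism classes of numbered germs with
underlying germ $M_\gamma$ form one $S_n$-orbit, and the Galois action on numbered
germs commutes with $S_n$.

Let $N$ be the kernel of the action in the theorem, and $g\in N$. Then $g$ acts on
this $S_n$-orbit by an automorphism, whose order divides $n!$. So $g^{n!}$ fixes
the class of every $\gamma$, and $g^{n!}=1$. By the theorem of Artin and Schreier,
finite subgroups of $\Gal(\Qbar/\Q)$ have order $\leq2$, and the fixed field of an
involution is real closed. Hence $N$ has exponent $\leq2$, is abelian, and has
order $\leq2$. If it had order 2, its fixed field would be real closed and normal
over $\Q$. But a real closed field contains exactly one root of $z^3-2$.
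So $N$ is trivial.
\hfill $\qed$

\section{The complement of the discriminant}

Let $M=\C^3$ be the F-manifold of a Belyi datum. Put
\begin{align*}
K&:=\{q\in M\ |\ |u_1|=|u_2|=|u_3|=1,\ u_1u_2u_3=1\},\\
\Gamma&:=\{(x,y)\in\C^2\ |\ A=1,\ B\in[-1,1]\}.
\end{align*}
The set $\Gamma$ is a finite graph. Its vertices are the points with $B=\pm1$.

\begin{lemma}
a) $\pi_k(M-\DD)\cong\pi_k(K)$ for $k\geq2$.

b) $K$ is a finite connected complex of equilateral triangles. Its 1-skeleton is
$K\cap\BB$. The link of each vertex is isomorphic to $\Gamma$.
\end{lemma}

{\bf Proof:}
The map $\Lambda:M\to\C^3$ is proper with finite fibers. This implies the following
extension property. Let $Y^0$ be dense in a space $Y$, and suppose that each point
of $Y$ has arbitrarily small neighborhoods which meet $Y^0$ in a connected set.
If a continuous map $Y\to\C^3$ has a continuous lift to $M$ on $Y^0$, then the lift
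extends continuously to $Y$.

\smallskip
a) The function $u_1u_2u_3:M-\DD\to\C^{*}$ is weighted homogeneous, so it is a
locally trivial fibration. Let $X$ be its fiber over 1. Replacing each root $u$ by
$|u|^{-s}u$ gives a homotopy $(M-\DD)\times[0,1]\to\C^3$ which starts with
$\Lambda$. For $s<1$ different roots stay different. So on
$(M-\DD-\BB)\times[0,1)$ the homotopy has a lift which starts with the inclusion.
The lift extends to $(M-\DD)\times[0,1]$. It preserves $X$, maps $X$ into $K$ for
$s=1$, and fixes the points of $K$, as the fibers of $\Lambda$ are finite.
So $K$ is a deformation retract of $X$.

\smallskip
b) With $u_j=e^{i\theta_j}$, the set $\Lambda(K)$ is the equilateral triangle
$$\{\theta_1\leq\theta_2\leq\theta_3\leq\theta_1+2\pi,\
\theta_1+\theta_2+\theta_3=0\}.$$
Its interior, its open edges and its vertices consist of polynomials with 3, 2 and
1 different roots. The map $\Lambda$ is a covering above each of these three strata
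of $\C^3$; for the second one this follows from the group actions in Lemma 3.1.
It is bijective above the third one. So the open cells lift, and the lifts extend
to the closed cells. This gives the complex. It is connected, because each triangle
contains all three vertices.

For small $\varepsilon>0$ consider the arc of the polynomials with roots
$$\frac{e^{i\varepsilon\theta_j}-1}{i\varepsilon},\qquad
\theta_1\leq\theta_2\leq\theta_3,\quad\sum\theta_j=0,\quad\sum\theta_j^2=6 .$$
Up to an affine transformation of the roots, which lifts to $M$, it is the link of
any vertex of $\Lambda(K)$. The family of arcs extends continuously to
$\varepsilon=0$, where the arc is $\{t=0,\ A=1,\ B\in[-1,1]\}$. On all these arcs
the inner points have 3 different roots and the end points have 2. So their
preimages under $\Lambda$ are isomorphic graphs.
\hfill $\qed$

\begin{theorem}
Let $(\beta,1)$ be the Belyi datum of a triangulation as in Example 4.3 i), and $M$
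its F-manifold.

a) If the triangulation has no loops and no multiple edges, then $M-\DD$ is a
$K(\pi,1)$ space.

b) Suppose that all three corners of some triangle lie at the same vertex $v$.
Put $\rho(v)=2$ and $\rho=1$ elsewhere. Then the simple F-manifold $M'$ of
$(\beta,\rho)$ and its discriminant $\DD'$ satisfy $\pi_2(M'-\DD')\neq0$.
\end{theorem}

{\bf Proof:}
a) The map $\kappa=x/y$ restricts to a cyclic covering
$$\{A=1\}\to\P^1-\beta^{-1}(0)$$
of degree $2h$, with the equation $y^{2h}A(\kappa,1)=1$. The monodromy along a
simple closed curve is $\pm k$ modulo $2h$, where $k$ is the number of zeros of $A$
on one side of the curve. For a simple cycle in the edge graph $T$, this $k$ is the
number of triangles on one side, so $0<k<2h$. Hence no simple cycle in $T$ has a
closed lift.

For $A=1$ we have $\beta\circ\kappa=1/(1-B^2)$. So $\Gamma$ is the preimage of $T$,
and $\Gamma\to T$ is a covering of graphs. A simple cycle in $\Gamma$ is mapped to
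a closed walk in $T$ without backtracking. This walk is not a simple cycle, so it
passes through some vertex twice. It splits there into two closed walks. Each of
them has length $\geq3$, because $T$ has no loops and no multiple edges.
Thus all cycles in $\Gamma$ have at least 6 edges.

The edges of the links in $K$ have length $\pi/3$. So $K$ satisfies the link
condition, is nonpositively curved, and has a contractible universal covering
\cite{BrH}(II.5.2, II.5.6, II.4.1). One applies Lemma 6.1 a).

\smallskip
b) We may suppose $v=\{x=0\}$. Then $M'$ is the double covering
$(t,x,y)\mapsto(t,x^2,y)$ of $M$, and its complex $K'$ is the preimage of $K$.

The number $A^3/\Delta$ classifies triples of different points in $\C$ up to affine
transformations. It lies in $[1,\infty)$ iff the three points lie on a real line.
Let $\tau\subset\P^1$ be the interior of the given triangle. Choose a point of $M$
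at which $\kappa$ has a value in $\tau$. Its roots do not lie on a line, so they lie
on a circle. With the actions in Lemma 3.1, which preserve $\kappa$, we can move the
point into an open 2-cell of $K$. Three different points of a circle never lie on a
line. Therefore $\kappa$ maps this whole open cell into $\tau$.

At a boundary point of the cell we have $\Delta=0$. So there either $(x,y)=0$, or
the value of $\kappa$ is a corner of $\tau$. In both cases $x=0$. Hence the two
2-cells of $K'$ above this cell have the same boundary. They form a sphere. Its
homology class is not zero, because $K'$ is a 2-dimensional complex.
So $\pi_2(K')\neq0$.
\hfill $\qed$

\begin{remarks}
i) Triangulations as in b) exist. Three loops at $v$ cut the sphere into a triangle
and three discs. In each disc put a vertex $v'$ and join it to $v$ by two edges.
Between these two edges put a vertex and join it to $v$ and to $v'$. This gives 10
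triangles, and $M'$ has the weights $1,\frac15,\frac1{10}$.

\smallskip
ii) Moving the roots of the Lyashko-Looijenga map is the method of Bessis
\cite{Be}. Nonpositively curved complexes of this kind were found for $A_3,B_3,H_3$
by Brady \cite{Bra}. The estimate for the cycles in $\Gamma$ is close to Panov's
study of polyhedral K\"ahler cones by means of their quotient spheres \cite{Pa}.
\end{remarks}

\section{Generating families}

We use coordinates $(t,y)$ on $T^{*}\C^n$.

\begin{definition}
Let $F(x,t)$ be a function germ on $(\C^m\times\C^n,0)$ with $F_x(0)=0$. Let
$C=\{F_x=0\}$ be its reduced critical set and
$$\qqq:C\to T^{*}\C^n,\qquad(x,t)\mapsto(t,F_t(x,t)).$$
$F$ is a {\it generating family} of the Lagrange germ $(L,\lambda)$ if $\qqq$ is
finite with image $(L,\lambda)$.
\end{definition}

All components of $C$ then have dimension $n$. Suppose that a massive F-manifold
has a generating family in the sense of \cite{He1}(Definition 15.4), and that its
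analytic spectrum is irreducible at $\lambda$. By \cite{He1}(Theorem 15.1), the germ
of this family at any critical point above $\lambda$ is a generating family of
$(L,\lambda)$ as defined here.

We need two known facts on isolated hypersurface singularities.

\begin{theorem}
a) {\rm (\cite{Ga}\cite{La}\cite{Le})} If a small deformation of an isolated
singularity has only one critical value, then it has only one critical point.

b) {\rm (\cite{Na})} In a connected holomorphic family of isolated singularities at
0 with constant Milnor number, the rank of the Hessian is constant modulo 2.
\end{theorem}

Part b) can be seen as follows. The Lefschetz number of the square of the monodromy
is constant in the family \cite{LR}. By \cite{DL} it is the Euler characteristic of
the set where the quadratic part of the function equals 1. For rank $r$ this is
$1-(-1)^r$.

Subtracting an affine function of $t$ from $F$, we may always suppose $\lambda=0$
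and $F(0)=0$.

\begin{lemma}
Let $F$ be a generating family of $(L,0)$. There is a linear symplectic map $\psi$
such that $\psi(L)$ satisfies an estimate
\begin{equation}
|y|\leq{\rm const}\cdot|t|
\end{equation}
and has a generating family whose critical set is isomorphic to $C$, with the map
$\psi\circ\qqq$.
\end{lemma}

{\bf Proof:}
The linear Lagrange subspaces which contain a given line have codimension $n$ in the
Lagrange Grassmannian. The lines in the tangent cone of $L$ form a family of
dimension $n-1$. So for a generic invertible symmetric matrix $S$ the subspace
$\{t+Sy=0\}$ meets the tangent cone only in 0. Then $\psi(t,y):=(t+Sy,y)$ gives
(7.1). The new family is
$$F(x,t)+\tfrac12(t'-t)^{T}S^{-1}(t'-t),$$
with variables $(x,t)$ and parameters $t'$. Its critical set is given by $F_x=0$ and
$t'=t+SF_t$, and there its derivative with respect to $t'$ is $F_t$.
\hfill $\qed$

\begin{theorem}
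Let $(L,0)$ be a Lagrange germ with a generating family.

a) The tangent cone of $L$ contains a linear Lagrange subspace.

b) The map $\qqq:C\to L$ is an unramified covering above $L_{reg}$.

c) If $L$ is normal and has arbitrarily small representatives with simply connected
regular part, then $L$ is smooth.
\end{theorem}

{\bf Proof:}
a) By Lemma 7.3 we may suppose (7.1). Then $C$ is finite over $\C^n$, and
$f(x):=F(x,0)$ has an isolated critical point. By the splitting lemma with
parameters we may suppose that the Hessian of $f$ vanishes at 0. If no variable $x$
is left, then $L$ is smooth. Otherwise, write the quadratic part of $F$ as
$\ell(x,t)+Q(t)$, with $\ell$ bilinear. We will show that the graph of $dQ$ lies in
the tangent cone.

Fix $v\in\C^n$ and put $G(x,s):=F(x,sv)$. The curve $N=\{G_x=0\}$, with its possibly
nonreduced structure, is a complete intersection and is finite over the $s$-axis.
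By (7.1), on each branch $N_j$ the quotient $G_s/2s$ has a limit $c_j\in\C$ for
$s\to0$. As $dG=G_s\,ds$ on $N_j$, also $G/s^2$ tends to $c_j$ there.

\smallskip
{\bf Claim:} {\it $Q(v)$ is one of the numbers $c_j$.}

\smallskip
{\bf Proof of the claim:}
Consider the functions
$$G_{a,b}(x,s):=G(x,as)-bs^2$$
for $(a,b)$ in the connected set
$\Omega:=\{(a,b)\in\C^2\ |\ b\neq c_ja^2\mbox{ for all }j\}$.
They all have the Milnor number $\mu(f)$. For $a=0$ this is clear. For $a\neq0$ we
rescale $s$ and put $c:=b/a^2$. The functions $G_s-2cs$ and $s$ vanish to the same
order on each branch of the Cohen--Macaulay curve $N$. Therefore
$$\mu(G_{a,b})=\dim\OO_{N,0}/(G_s-2cs)=\dim\OO_{N,0}/(s)=\mu(f).$$
The Hessian of $G_{0,1}=f-s^2$ has rank 1. The quadratic part of $G_{1,Q(v)}$ is
$s\cdot\ell(x,v)$, which has rank 0 or 2. By Theorem 7.2 b), the point $(1,Q(v))$ is
not in $\Omega$.
\hfill ($\qed$)

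\medskip
Choose a hypersurface germ $W\subset(\C^n,0)$ outside of which $C\to\C^n$ is
unramified, and a ball $U\subset\C^n$ whose closure does not meet the tangent cone
of $W$. For small $s>0$ the ball $sU$ does not meet $W$. So the critical values of
$F$ are holomorphic functions $u_1,...,u_r$ on $sU$, and the graphs of the $du_i$ lie
in $L$. The functions $v\mapsto u_i(sv)/s^2$ on $U$ are bounded at each point for
$s\to0$, and by (7.1) their derivatives are uniformly bounded. Along a sequence
$s\to0$ they converge to holomorphic functions $\varphi_1,...,\varphi_r$.
The graphs of the $d\varphi_i$ lie in the tangent cone of $L$.

The claim says $\prod_i(\varphi_i-Q)=0$ on $U$. So $\varphi_i=Q$ for some $i$.
The tangent cone contains an open part of the graph of $dQ$, and hence all of it.

\smallskip
b) Consider the germ of $F$ at a point $z\in C$ above a smooth point of $L$.
By Lemma 7.3 we may suppose that $L$ is there the graph of a differential $du$.
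Then $F-u(t)$ is constant on $(C,z)$. By Theorem 7.2 a) there is exactly one critical
point near $z$ for each $t$. So $\qqq$ is a finite bijective map from the reduced
germ $(C,z)$ to a smooth germ. It is an isomorphism.

\smallskip
c) Let $C'$ be an irreducible component of $(C,0)$. By b) it is a connected covering
above $L_{reg}$, so it has degree 1. As $L$ is normal, $\qqq:C'\to L$ is an
isomorphism. The pullback of the symplectic form under $(x,t)\mapsto(t,F_t)$ is
$$d\Bigl(\sum F_{t_j}dt_j\Bigr)=-\sum dF_{x_i}\wedge dx_i .$$
It vanishes on the Zariski tangent space of $C$ at 0, because the $dF_{x_i}$ do.
So the Zariski tangent space of $L$ is isotropic and has dimension $\leq n$.
Thus $L$ is smooth. (For this last step compare \cite{He1}(Lemmas 16.8 and 17.9).)
\hfill $\qed$

\bigskip
To obtain F-manifolds we use versal deformations of Lagrange maps, as in \cite{Gi}.

\begin{lemma}
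Let $L_0\subset\C^{2k}$ be a Cohen--Macaulay Lagrange cone of degree $n$ which spans
$\C^{2k}$. Then $L_0\times\C^{n-k}$ is isomorphic to the analytic spectrum of an
irreducible germ of an $n$-dimensional massive F-manifold. If $L_0$ is Gorenstein,
then the tangent spaces of this F-manifold are Frobenius algebras.
\end{lemma}

{\bf Proof:}
As in Lemma 7.3, choose linear symplectic coordinates $(t,y)$ with
$L_0\cap\{t=0\}=\{0\}$. The graded algebra $\OO_{L_0,0}/(t)$ has dimension $n$, and
$1,y_1,...,y_k$ are linearly independent in it. Complete them to a basis by monomials
$\phi_1(y),...,\phi_r(y)$, where $r=n-k-1$. The map
$$L_0\times\C^r\to T^{*}\C^{k+r},\qquad
(t,y,s)\mapsto\Bigl(t-\sum_js_j\nabla\phi_j(y),\ s\ ;\ y,\ \phi(y)\Bigr),$$
is an embedding. It pulls the symplectic form back to $\sum dy_i\wedge dt_i$, so the
image is a Lagrange variety. Its fiber over 0 has the ring $\OO_{L_0,0}/(t)$.
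It is Cohen--Macaulay and finite over the base, hence flat. One applies Theorem 1.2.
If $L_0$ is Gorenstein, then so are all fibers of the analytic spectrum.
\hfill $\qed$

\begin{theorem}
a) There is an irreducible germ of a 3-dimensional simple F-manifold which has no
generating family.

b) There is an irreducible germ of a 6-dimensional massive F-manifold whose tangent
spaces are Frobenius algebras and which has no generating family.
\end{theorem}

{\bf Proof:}
The determinant on $\C^2$ induces symplectic forms on ${\rm Sym}^3\C^2$ and on
$\C^2\otimes\C^2\otimes\C^2$. For a), let $L_0$ be the cone of the cubes $v^3$ in the
first space. For b), let $L_0$ be the cone of the tensors $v_1\otimes v_2\otimes v_3$
in the second space. The tangent space at such a point is spanned by tensors in which
one factor is changed. Any two of them have a common factor, so they are orthogonal.
Thus both cones are Lagrange varieties.

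They are the cones over the twisted cubic and over the Segre embedding of
$\P^1\times\P^1\times\P^1$. They are Cohen--Macaulay of degrees 3 and 6, and the
second one is Gorenstein. Lemma 7.5 gives F-manifolds of dimensions 3 and 6.
The tangent cone of the analytic spectrum is $L_0\times\C^{n-k}$. It is irreducible
of dimension $n$ and not linear. By Theorem 7.4 a) there is no generating family.

It remains to see that the germ in a) is simple. Here $r=0$. A point of $S_\mu$
outside of the $e$-orbit of 0 would give a plane in $\P^3$ which contains the line
$\{t=0\}$ and meets the twisted cubic in a single point $[v^3]$. This is the
osculating plane, which is the symplectic orthogonal of $v^3$. Every Lagrange subspace
in it contains $v^3$. This contradicts $L_0\cap\{t=0\}=\{0\}$. So the modality at 0
vanishes, and the germ is simple by Theorem 2.2.
\hfill $\qed$

\begin{remarks}
i) The dimension in a) is minimal, because all $I_2(m)$ have generating families
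\cite{He1}(Examples 15.5). The germ in a) has the weights $1,\frac12,\frac12$.
The four simple branch points of the projection of the twisted cubic give four
vertices of valence 3. So it is the F-manifold of the tetrahedron in Example 4.3 i).

\smallskip
ii) The germ in b) is also excluded by Theorem 7.4 c). I do not know whether the
condition on the regular part can be omitted there.
\end{remarks}

\end{document}
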